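\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\A{{\mathcal A}}
\def\QQ{{\mathcal Q}}
\def\dep{\operatorname{depth}}

\title{Definable sets and quasi-homomorphisms on mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ be a homomorphism with nonabelian image from a closed orientable
surface group to a free group. We show that every first order property of
conjugacy classes of homomorphisms holds for almost all or for almost none of
the compositions $f\phi$, as $\phi$ runs over the mapping class group. The
alternative does not depend on $f$, and a single unbounded quasi-homomorphism
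is bounded on all the exceptional sets. In particular, random mapping classes
obey a first order zero-one law. The case of Diophantine sets is a corrected
form of a statement announced by Bestvina and Fujiwara.
\end{abstract}

\section{Introduction}

A real valued function $h$ on a group $G$ is a {\it quasi-homomorphism} if
$h(xy)-h(x)-h(y)$ is bounded. Write $QH(G)$ for the space of these functions
modulo the bounded ones. An unbounded quasi-homomorphism provides a notion of
smallness: the sets on which it is bounded are closed under finite unions and
products, and $G$ is not one of them.

Throughout, $S$ is a closed orientable surface of genus $g\geq 2$,
$H=\pi_1(S)$, $MCG(S)=Out(H)$, and $\F$ is a finitely generated nonabelian
free group. A {\it D-subgroup} of $MCG(S)$ consists of the mapping classes
that descend under a given covering $S\to S'$ of degree $>1$. Bestvina and
Fujiwara proved the following.

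\begin{thm}[{\cite[Theorem 9]{bf07}}]\label{old}
Given finitely many cyclic subgroups of $MCG(S)$, there is an
infinite-dimensional subspace of $QH(MCG(S))$ whose elements are bounded on
these subgroups, on every curve stabilizer and on every D-subgroup.
\end{thm}

Their goal was to understand definable sets over $\F$ by intersecting them
with orbits of $MCG(S)$. Fix standard generators
$\bar\gamma=(\gamma_1,\dots,\gamma_{2g})$ of $H$, so that
$Hom(H,\F)\subset\F^{2g}$. By a {\it definable set} we will mean a subset
$D\subset Hom(H,\F)$ which is invariant under conjugation and is defined by a
first order formula $\theta(\bar x)$, possibly with coefficients in $\F$. For
$f:H\to\F$ put
$$E_f(D)=\{\phi\in MCG(S)\mid f\phi\in D\}.$$
The simplest example is the Diophantine set of homomorphisms that extend to a
given finitely generated group $G\supset H$. It is announced in \cite{bf07},
with the proof left to another paper, that in this case $E_f(D)$ is either
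everything or is covered by finitely many products of the subgroups in Theorem
\ref{old}.

In this paper we prove such a dichotomy for all definable sets. One more
factor is needed, even in the Diophantine case (see Remark \ref{needed}). Fix
a finite set $\A$ of curves that meets every $MCG(S)$-orbit and let
$$N_f=\{\phi\in MCG(S)\mid f\phi\mbox{ kills a curve in }\A\}.$$
Call a subset of $MCG(S)$ {\it $f$-slim} if it is covered by finitely many
sets
$$N_fQ_1Q_2\cdots Q_m$$
where each $Q_i$ is a curve stabilizer, a D-subgroup or a finite set.

\begin{thm}\label{main}
Let $D$ be a definable set, defined by $\theta$, and let $f:H\to\F$ have
nonabelian image. Then exactly one of $E_f(D)$ and its complement is $f$-slim.
It is the complement if and only if $\theta(\bar\gamma)$ holds in $\F*H$.
Moreover, there is an infinite-dimensional subspace of $QH(MCG(S))$,
independent of $f$, whose elements are bounded on every $f$-slim set.
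\end{thm}

Thus, outside a slim set, a formula cannot tell $f\phi$ from the inclusion
$H\to\F*H$, although every $f\phi$ kills curves and all of them have the same
image.

\begin{cor}\label{zeroone}
Let $f$, $D$ and $\theta$ be as above.
\begin{enumerate}[(1)]
\item Let $\phi_n$ be the random walk on $MCG(S)$ driven by a symmetric
measure whose support is a finite generating set. The probability that
$f\phi_n\in D$ tends to $1$ if $\theta(\bar\gamma)$ holds in $\F*H$, and to
$0$ otherwise.
\item There is a pseudo-Anosov class $\phi$, independent of $f$ and $D$, such
that for all large $|n|$ we have $f\phi^n\in D$ if and only if
$\theta(\bar\gamma)$ holds in $\F*H$.
\end{enumerate}
\end{cor}

For definable subsets of $\F$ there is a dichotomy between negligible and
co-negligible sets. It was stated by Bestvina and Feighn, and Kharlampovich
and Myasnikov \cite{km13} proved it together with a version for $\F^m$. It
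gives no information here, since the whole variety $Hom(H,\F)$ is small in
their sense. Generic behavior along a surface is studied in the solution of
the Tarski problem by means of test sequences and generic families
\cite{s2,km05}. These are particular sequences, built from rapidly increasing
powers of Dehn twists. Our main step, Theorem \ref{lifting}, is in the spirit
of the theorems on formal solutions in those papers. It applies to every
homomorphism that satisfies one geometric condition, and it lifts every
solution. The passage from equations to arbitrary formulas uses quantifier
elimination \cite{km06,km13,s6}. The quasi-homomorphisms are those of
\cite{bf02,bf07}, and the new point is to make them bounded on $N_f$. For
handlebody subgroups, which correspond to $f$ with image of rank $g$, this
kind of statement is due to Ma and Wang \cite{mw}.

We do not treat non-orientable surfaces or surfaces with boundary. The results
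we quote about limit groups and first order theory are collected in the
Appendix.

\section{Depth of a homomorphism}

A {\it curve} is an essential simple closed curve, up to isotopy. A
homomorphism defined on a surface group is {\it incompressible} if it kills no
curve. By transversality, an incompressible homomorphism from $H$ to a free
product is conjugate into a factor. Homomorphisms from $H$ to abelian groups
kill separating curves, so every homomorphism from $H$ to a free group kills a
curve.

There are finitely many conjugacy classes of D-subgroups \cite[Lemma 3]{bf07}.
Let $\QQ\subset MCG(S)$ be the union of a representative of each class, the
stabilizers of the curves in $\A$, and a finite symmetric generating set.
Write $\|\phi\|$ for word length with respect to $\QQ$. It is bounded on every
curve stabilizer and on every D-subgroup. For $p:H\to\F$ define
$$\dep(p)=\min\{\|\phi\|\mid p\phi\mbox{ kills a curve in }\A\}.$$
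Then $|\dep(p\tau)-\dep(p)|\leq\|\tau\|$, and $\dep(f\phi)\leq d$ if and only
if $\phi\in N_f\QQ^d$. Therefore {\it a set is $f$-slim if and only if the
function $\phi\mapsto\dep(f\phi)$ is bounded on it}.

The first lemma is essentially due to Culler \cite{culler}.

\begin{lemma}\label{finite}
Let $Y$ be a compact connected oriented surface with boundary and $V$ a free
group. Prescribe a nontrivial conjugacy class in $V$ for each boundary
component. Up to conjugation and homeomorphisms of $Y$ that fix $\partial Y$,
there are only finitely many incompressible homomorphisms $\pi_1(Y)\to V$ with
these boundary values.
\end{lemma}

\begin{proof}
Represent the homomorphism by a map to a rose which reads fixed cyclically
reduced words on $\partial Y$ and is transverse to the midpoints of the edges.
Closed components of the preimage of the midpoints are killed, so they bound
disks and can be removed. What remains is a system of labeled, transversely
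oriented arcs with prescribed endpoints. It determines the homomorphism up to
conjugation, and there are finitely many such systems up to homeomorphism.
\end{proof}

\begin{lemma}\label{powers}
For every curve $c$ there is $d$ such that if $\dep(p)>d$ then $p(c)$ is
nontrivial and is not a $k$-th power for any $k\geq 6g$.
\end{lemma}

\begin{proof}
The curves disjoint from $c$, including $c$, form finitely many orbits under
the stabilizer of $c$. So we may assume that $p$ kills none of them. Suppose
$p(c)$ is conjugate to $u^k$, where $k\geq 6g$ and $u$ is cyclically reduced
and not a proper power. Cut $S$ along $c$ and construct arcs as in Lemma
\ref{finite}. There are $k|u|$ of them. None is boundary parallel, since the
boundary words are cyclically reduced. They fall into at most $6g-6$
parallelism classes, so there is a band of $|u|$ parallel arcs.

In the boundary orientation the two ends of the band read inverse words. Since
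$u$ is not conjugate to $u^{-1}$, the ends lie on opposite sides of $c$. In
the direction of $c$ they then read the same cyclic permutation of $u$. As $u$
is not a proper power, the endpoints of an arc $\beta$ of the band are joined
by a segment of $c$ whose length is a multiple of $|u|$. This segment and
$\beta$ form a curve $c'$ that crosses $c$ once, and $c$ and $c'$ map to
powers of the same loop. Hence $p$ kills the boundary of a regular
neighborhood of $c\cup c'$. This curve is essential and disjoint from $c$, a
contradiction.
\end{proof}

\section{Lifting solutions}

Let $G$ be a finitely generated group and $\iota:H\to G$ a homomorphism. We
allow $G$ to have {\it constants}, i.e.\ a specified homomorphism $\F\to G$.
In that case homomorphisms from $G$ to groups containing $\F$ are required to
be the identity on $\F$. We say that $h:G\to\F$ {\it lifts} with respect to
$\iota$ if it factors as
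$$G\stackrel{r}{\longrightarrow}\F*H\stackrel{\pi}{\longrightarrow}\F$$
where $\pi$ is the identity on $\F$ and $r\iota$ maps $H$ isomorphically onto
a conjugate of the factor $H$. This property does not change if $\iota$ is
conjugated or precomposed with an automorphism. If $h=h'\eta$ and $h'$ lifts
with respect to $\eta\iota$, then $h$ lifts with respect to $\iota$.

We will need to bend homomorphisms. Let $C$ be a finite collection of disjoint
curves in $S$, possibly with parallel components. The components of $S$ cut
along $C$ are the {\it pieces}. Let $T_C$ be the dual tree, with a base vertex
$v_0$. For each $c\in C$ choose an oriented edge of $T_C$ above $c$ and a
generator $\gamma_c$ of its stabilizer. Suppose we are given $\iota:H\to G$
and elements $z_c\in G$ that commute with $\iota(\gamma_c)$. Extend $z$ to all
oriented edges by $z_{\bar e}=z_e^{-1}$ and
$z_{\gamma e}=\iota(\gamma)z_e\iota(\gamma)^{-1}$, and put
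$$\iota^z(\gamma)=z_{e_1}z_{e_2}\cdots z_{e_k}\,\iota(\gamma)$$
where $e_1e_2\cdots e_k$ is the path from $v_0$ to $\gamma v_0$. This is a
homomorphism, and we have:
\begin{enumerate}[(a)]
\item $\rho\circ\iota^z=(\rho\iota)^{\rho(z)}$ for any homomorphism $\rho$
defined on $G$.
\item Multiplying each $z_c$ by a power of $\iota(\gamma_c)$ changes $\iota^z$
to $\iota^z\sigma$, where $\sigma$ is a product of Dehn twists in $C$.
\item If $\iota_1$ agrees with $\iota$ up to conjugation on every piece, then
$\iota_1$ is conjugate to some $\iota^z$.
\end{enumerate}
The first two follow directly from the formula. For (c), choose $x_v$
conjugating $\iota$ to $\iota_1$ on the stabilizer of each vertex $v$, in such
a way that $x_{\gamma v}=\iota_1(\gamma)x_v\iota(\gamma)^{-1}$. For the edge
$e$ from $v$ to $w$ put $z_e=x_v^{-1}x_w$. Then
$\iota^z=x_{v_0}^{-1}\iota_1x_{v_0}$.

\begin{thm}\label{lifting}
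For every finitely generated group $G$, with or without constants, and every
$\iota:H\to G$ there is $d$ such that every $h:G\to\F$ with $\dep(h\iota)>d$
lifts.
\end{thm}

\begin{proof}
We run the argument first without constants and then with constants. By
Theorem \ref{MR}(1) we may assume that $G=L$ is a limit group and that the
theorem holds, for all $\iota$, for the limit groups that are proper quotients
of $L$. If $\iota$ kills a curve then $\dep(h\iota)$ is bounded and there is
nothing to prove. So assume that $\iota$ is incompressible. In particular, $L$
is neither free nor abelian.

Suppose $L=L_1*L_2$ is a nontrivial free product, with the constants, if any,
in $L_1$. We may assume that $\iota(H)$ lies in one factor. Each factor is a
proper quotient of $L$, and $L_2$ has no constants, so the theorem is known
for both. Define $r$ by lifting on the factor that contains $\iota(H)$, and
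put $r=h$ on the other.

In the remaining case Theorem \ref{MR}(3) lets us write $h=h'\alpha$, where
$\alpha\in Mod(L)$ and $h'$ factors through one of finitely many proper limit
quotients of $L$. By induction,
\begin{enumerate}
\item[$(*)$] for each $\iota':H\to L$ there is $d(\iota')$ such that every
such $h'$ with $\dep(h'\iota')>d(\iota')$ lifts with respect to $\iota'$.
\end{enumerate}

Suppose $L=\pi_1(S')$ for a closed surface $S'$. Gabai \cite{gabai} proved
that a map between closed surfaces which is not $\pi_1$-injective kills a
curve. So $\iota$ is induced by a covering $S\to S'$. If the degree is 1 take
$r=\iota^{-1}$. Otherwise, the automorphisms that preserve $\iota(H)$ have
finite index in $Aut(L)$. Hence $\alpha\iota=\beta\iota\tau$, where $\beta$
belongs to a fixed finite set of automorphisms and $\tau$ represents an
element of the D-subgroup of this covering. Since $\|\tau\|$ is bounded and
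$h\iota=h'\beta\iota\tau$, the claim follows from $(*)$ applied to the maps
$\beta\iota$.

We are left with the case that $L$ has a splitting as in Theorem \ref{MR}(4).
Map the universal cover of $S$ equivariantly to the Bass-Serre tree and pull
back the midpoints of the edges. After removing inessential circles we obtain
a collection $C$ of disjoint curves. Under $\iota$ each piece maps into a
vertex stabilizer, and its boundary curves map into stabilizers of incident
edges. If $C$ is empty then $\iota(H)$ lies in a vertex group. This vertex is
rigid, since the other vertex groups are free or abelian. So $\alpha\iota$ is
conjugate to $\iota$ and we are done by $(*)$. From now on $C\neq\emptyset$,
and so $\|\cdot\|$ is bounded on the mapping classes that preserve each curve
of $C$.

{\bf Step 1.} For each piece $Y$, the restrictions of the maps $\alpha\iota$,
$\alpha\in Mod(L)$, to $\pi_1(Y)$ fall into finitely many classes up to
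conjugation and homeomorphisms of $Y$ that fix $\partial Y$. To see this, let
$V$ be the vertex stabilizer that receives $\pi_1(Y)$, and compose $\alpha$
with a conjugation so that it preserves $V$.
\begin{itemize}
\item If $V$ is rigid there is only one class.
\item If $V$ is abelian then $Y$ is planar, since otherwise the boundary of a
one-holed torus would be killed. So $\pi_1(Y)$ is generated by boundary loops.
The image of such a loop is sent by $\alpha$ to a conjugate element of $V$.
Conjugate elements that commute are equal in a free group, and hence in $L$.
Again there is only one class.
\item If $V$ is a surface vertex then it is free and $\alpha$ fixes the
conjugacy classes in $V$ of the images of $\partial Y$. Apply Lemma
\ref{finite}.
\end{itemize}
Glue the homeomorphisms of the pieces and use (c). We obtain a finite set $I$
of incompressible homomorphisms $H\to L$ with the following property. For
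every $\alpha$ there are $\iota'\in I$, a bending $z$, and $\tau\in Aut(H)$
preserving each curve of $C$, such that
$$\alpha\iota\tau\mbox{ is conjugate to }(\iota')^z.$$

{\bf Step 2.} We reduce the bendings to a finite list. Let $A_c$ be the
centralizer of $\iota'(\gamma_c)$. It is a finitely generated abelian group,
so $h'(A_c)$ is cyclic. The element $h'\iota'(\gamma_c)$ is conjugate to
$h\iota(\gamma_c)$. If $\dep(h\iota)$ is large then by Lemma \ref{powers} this
element is nontrivial and generates a subgroup of index less than $6g$ in
$h'(A_c)$. Put $m=(6g)!$ and fix a transversal for the subgroup of $m$-th
powers in $A_c$. Then
$$z_c=y_c\,\iota'(\gamma_c)^{n_c}\,k_c$$
where $y_c$ is in the transversal, $n_c\in\Z$ and $k_c\in A_c\cap\ker h'$. The
homomorphism $\iota''=(\iota')^y$ belongs to a finite set that does not depend
on $h$. By (a) and (b) there is a product $\sigma$ of Dehn twists in $C$ such
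that
$$\rho\circ(\iota')^z=\rho\,\iota''\sigma\eqno(**)$$
for every homomorphism $\rho$ on $L$ that kills all the $k_c$.

{\bf Step 3.} Taking $\rho=h'$ we see that $h\iota\tau$ is conjugate to
$h'\iota''\sigma$. So $\dep(h'\iota'')$ differs from $\dep(h\iota)$ by a
bounded amount. When the latter is large, $(*)$ gives a lift $h'=\pi r'$ with
respect to $\iota''$.

The element $r'\iota'(\gamma_c)$ is not killed by $\pi$. Its centralizer in
$\F*H$ is cyclic, so $\pi$ is injective on this centralizer. It contains
$r'(k_c)$, and $\pi r'(k_c)=h'(k_c)=1$. Thus $r'(k_c)=1$ and we may take
$\rho=r'$ in $(**)$. It follows that $r'\alpha\iota\tau$ is conjugate to
$r'\iota''\sigma$, which maps $H$ isomorphically onto a conjugate of $H$.
Since $h=\pi r'\alpha$, we may take $r=r'\alpha$.
\end{proof}

This already settles the Diophantine case.

\begin{cor}\label{retract}
Let $G\supset H$ be finitely generated and let $D$ be the set of homomorphisms
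$H\to\F$ that extend to $G$. If $H$ is a retract of $G$ then $E_f(D)=MCG(S)$
for all $f$. Otherwise $E_f(D)$ is $f$-slim for all $f$.
\end{cor}

\begin{proof}
The first statement is clear. If depth is unbounded on $D$ then some
$h:G\to\F$ lifts. Composing $r$ with the projection to $H$ and with an
automorphism of $H$ gives a retraction.
\end{proof}

\section{Definable sets}

Put $K=\F*H$ and $\F'=\F*\langle t\rangle$. Theorem \ref{lifting} controls
$r\iota$ only up to conjugation. To remove this ambiguity we replace
$p:H\to\F$ by
$$p^t:H\to\F',\qquad p^t(\gamma)=tp(\gamma)t^{-1}.$$
The proof uses the standard reduction of equations over a free product to
equations in the syllables.

\begin{lemma}\label{exact}
Let $G$ be a finitely presented group with constants and let $\iota:H\to G$.
There is $d$ with the following property. If $\dep(p)>d$ and $h:G\to\F'$
satisfies $h\iota=p^t$, then $h$ factors through a homomorphism
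$r:G\to K*\langle t\rangle$ such that $r\iota$ is the inclusion of $H$.
\end{lemma}

\begin{proof}
Choose a finite presentation of $G$ whose relators have length 3 and whose
generators include a basis of the constants and the elements
$\iota(\gamma_i)$. Write the $h$-image of each generator in normal form
$s_0t^{\pm1}s_1\cdots t^{\pm1}s_k$, with possibly trivial syllables
$s_j\in\F$. A constant has one syllable. We may assume $p(\gamma_i)\neq 1$, so
that $\iota(\gamma_i)$ has the three syllables $1,p(\gamma_i),1$. Each relator
gives a tripod in the Bass-Serre tree of $\F'$. So the normal forms of its
three letters can be written as
$$u_1su_2^{-1},\qquad u_2s'u_3^{-1},\qquad u_3s''u_1^{-1}$$
where $s,s',s''$ are syllables and $ss's''=1$.

Let $G'$ be the group with one generator for each occurrence of a syllable in
the normal forms of the generators, and the following relations:
\begin{enumerate}[(i)]
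\item for each relator, corresponding syllables in the two copies of each
$u_j$ are equal;
\item for each relator, $ss's''=1$;
\item the first and last syllables of each $\iota(\gamma_i)$ are trivial, and
the middle ones satisfy the defining relation of $H$.
\end{enumerate}
Then $h$ factors as $G\to G'*\langle t\rangle\to\F'$, where the second map
evaluates the syllables. The relations (i) only identify generators with
generators or their inverses. Hence $G'=G_0*G_1$, where $G_1$ is a free
product of cyclic groups and $G_0$ is generated by the constants and the
syllables in (ii) and (iii). The group $G_0$ has constants, and the middle
syllables define $\iota_0:H\to G_0$. Its presentation has bounded size, so
there are finitely many possibilities for these data.

Evaluation $G_0\to\F$ composed with $\iota_0$ is $p$. For large depth, Theorem
\ref{lifting} factors evaluation as $\pi_0r_0$. After applying an automorphism
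of the factor $H$ we have $r_0\iota_0(\gamma)=w\gamma w^{-1}$ for some
$w\in K$. Map $G'*\langle t\rangle$ to $K*\langle t\rangle$ by $r_0$ on $G_0$,
by evaluation on $G_1$, and by $t\mapsto tw^{-1}$. Extend $\pi_0$ by
$t\mapsto t\pi_0(w)$. The composition is evaluation. So $h$ factors through a
map $G\to K*\langle t\rangle$ that sends $\iota(\gamma)$ to $t\gamma t^{-1}$.
Finally, apply the automorphism that fixes $\F$ and $t$ and conjugates $H$ by
$t^{-1}$.
\end{proof}

\begin{thm}\label{generic}
Let $D$ be a definable set, defined by $\theta$. There is $d$ such that for
every $p:H\to\F$ with $\dep(p)>d$ we have $p\in D$ if and only if
$\theta(\bar\gamma)$ holds in $K$.
\end{thm}

\begin{proof}
By Theorem \ref{logic}(2), $\F'$ and $K$ are elementary extensions of $\F$.
Invariance under conjugation is a first order statement, so $p\in D$ if and
only if $\theta(p^t\bar\gamma)$ holds in $\F'$. By Theorem \ref{logic}(1), in
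all three groups $\theta$ is equivalent to the same Boolean combination of
formulas
$$\chi(\bar x)=\exists\bar y\,\forall\bar z\
\big(U(\bar x,\bar y)=1\ \wedge\ V(\bar x,\bar y,\bar z)\neq 1\big).$$
It suffices to show that, for large depth, $\chi(p^t\bar\gamma)$ holds in
$\F'$ if and only if $\chi(\bar\gamma)$ holds in $K$.

Suppose $\bar y$ witnesses $\chi(p^t\bar\gamma)$ in $\F'$. It defines a
homomorphism $h$ on the group
$\langle K,\bar y\mid U(\bar\gamma,\bar y)\rangle$, and Lemma \ref{exact}
gives $h=\pi r$. Then $U(\bar\gamma,r\bar y)=1$. A solution of
$V(\bar\gamma,r\bar y,\bar z)=1$ in $K*\langle t\rangle$ would be sent by
$\pi$ to a solution of $V(p^t\bar\gamma,\bar y,\bar z)=1$ in $\F'$, and there
is none. So $\chi(\bar\gamma)$ holds in $K*\langle t\rangle$, and hence in $K$
by Theorem \ref{logic}(2).

Conversely, suppose $\chi(\bar\gamma)$ holds in $K$ and fix a witness
$\bar y_0$, independent of $p$. Let $\bar y$ be its image under the map
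$K\to\F'$ which is the identity on $\F$ and $p^t$ on $H$. Then
$U(p^t\bar\gamma,\bar y)=1$. A solution of
$V(p^t\bar\gamma,\bar y,\bar z)=1$ in $\F'$ would define a homomorphism on the
fixed group $\langle K,\bar z\mid V(\bar\gamma,\bar y_0,\bar z)\rangle$. For
large depth, Lemma \ref{exact} would then map this group to
$K*\langle t\rangle$ by the identity on $K$. After killing $t$ we would have a
solution of $V(\bar\gamma,\bar y_0,\bar z)=1$ in $K$, contrary to the choice
of $\bar y_0$.
\end{proof}

\begin{remark}
Suppose $\F$ has rank $g$ and consider only surjective $p$, that is,
identifications of $S$ with the boundary of a handlebody. The fundamental
group of a surface properly covered by $S$ has no free quotient of rank $g$,
so D-subgroups never occur in the proof of Theorem \ref{lifting}. For such
$p$, Theorem \ref{generic} therefore holds with depth replaced by the distance
in the curve complex from a base vertex to the set of meridians.
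\end{remark}

\section{Extension of Theorem \ref{old}}

We have not yet shown that $MCG(S)$ itself is not $f$-slim. Let $X$ be the
curve complex of $S$ and $o$ a base vertex. It is hyperbolic and pseudo-Anosov
classes act on it as hyperbolic isometries \cite{mm}. The set of curves killed
by $f$ has infinite diameter in $X$. We will find a path that geodesics
between such curves never follow.

Fix $\psi\in Aut(H)$ which is pseudo-Anosov and such that all nonzero powers
of $\psi$ act irreducibly on $H_1(S;\Q)$. For example, the minimal polynomial
of a Salem number $\lambda$ of degree $2g$ is the characteristic polynomial of
a mapping class, and this class is pseudo-Anosov \cite{ms}. Its nonzero powers
act irreducibly because the corresponding powers of $\lambda$ have degree
$2g$.

Give $Hom(H,\F)$ the coarsest topology in which the sets
$\{p\mid p(\gamma)=1\}$, $\gamma\in H$, are closed. It is Noetherian, since
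$\F$ embeds in $SL_2(\R)$.

\begin{lemma}\label{dense}
Let $p:H\to\F$ have nonabelian image and let $\Phi\subset H-\{1\}$ be finite.
Then for some $i\in\Z$ the homomorphism $p\psi^i$ kills no element of $\Phi$.
\end{lemma}

\begin{proof}
The closure of $\{p\psi^i\mid i\in\Z\}$ has finitely many irreducible
components, and $\psi$ permutes them. Let $W$ be one that contains $p$, and
let $L$ be the quotient of $H$ by the common kernel of the elements of $W$. By
irreducibility, any finite set of nontrivial elements of $L$ survives under
some element of $W$. So $L$ is a nonabelian limit group, and it suffices to
show that $H\to L$ is injective.

A power of $\psi$ induces an automorphism $\alpha$ of $L$. Since
$H_1(L;\Q)\neq 0$, it is isomorphic to $H_1(S;\Q)$ and all nonzero powers of
$\alpha$ act on it irreducibly. Each noncyclic factor in the Grushko
decomposition of $L$ contributes a nonzero summand, invariant under a power of
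$\alpha$. So $L$ is free or freely indecomposable. The first is impossible, as
$H$ has no free quotient of rank $2g$.

We claim that $L$ maps onto a closed surface group with first Betti number at
least $2g$. This is clear if $L$ is a closed surface group. Otherwise pass to
a power so that $\alpha\in Mod(L)$, and consider the splitting of Theorem
\ref{MR}(4). The subspace of $H_1(L;\Q)$ spanned by a vertex group is
invariant, so it is zero or everything. These subspaces are not all zero,
since then the underlying graph would have rank $2g$. So some vertex group $V$
spans. It is not rigid, as $\alpha$ fixes no nonzero vector. It is not
abelian, as $L$ has a nonabelian free quotient and the image of $V$ there
would be cyclic. Thus $V=\pi_1(\Sigma)$ is a surface vertex. Its boundary
classes are fixed by $\alpha$, so they vanish in $H_1(L;\Q)$. Capping off
$\Sigma$ therefore gives a closed surface with first Betti number at least
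$2g$. The group $L$ maps onto its fundamental group by killing the boundary
subgroups, the other vertex groups and the stable letters. This proves the
claim.

A closed surface group with $2g$ generators and first Betti number at least
$2g$ is isomorphic to $H$. Since $H$ is Hopfian, $H\to L$ is injective.
\end{proof}

The next argument is a version of Otal's on laminations realized in an
$\R$-tree \cite{otal}.

\begin{lemma}\label{short}
For every $B$ there are $n_0$ and a finite set $\Phi\subset H-\{1\}$ with the
following property. If a geodesic between two curves killed by $p:H\to\F$
passes within $B$ of both $\psi^{-n_0}o$ and $\psi^{n_0}o$, then $p$ kills an
element of $\Phi$.
\end{lemma}

\begin{proof}
If not, for every $n$ there is $p_n$ that kills no nontrivial element of
length $\leq n$, and kills two curves joined by a geodesic that passes within
$B$ of $\psi^{\pm n}o$. Label these curves $b_n^\pm$ so that they converge to
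the two fixed points of $\psi$ in $\partial X$. Fix a hyperbolic metric on
$S$, and let $\lambda^\pm$ be the invariant laminations of $\psi$. By
Klarreich's theorem \cite{klarreich}, every projective limit of $b_n^\pm$ is
supported on $\lambda^\pm$. After passing to a subsequence, the geodesics
$b_n^\pm$ thus have Hausdorff limits $\Lambda^\pm\supset\lambda^\pm$.

No $p_n$ is injective, so we may assume that they are pairwise non-conjugate.
After rescaling, a subsequence of the actions of $H$ on the Cayley tree of
$\F$ converges to a nontrivial action on an $\R$-tree. Since the $p_n$ are
eventually injective on finite sets, arc stabilizers are abelian
\cite[Section 1]{s1}, and hence cyclic. Skora's theorem \cite{skora} says that
the minimal subtree $T$ of such an action is dual to a measured geodesic
lamination $\mu$. At least one of $\lambda^\pm$ crosses $\mu$. Fix this sign
and drop it from the notation. We will show that $p_n(b_n)\neq 1$ for large
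$n$.

Since $\lambda$ is minimal and filling, every half-leaf of $\Lambda$
accumulates on all of $\lambda$, and so it crosses $\mu$. By compactness, for
every $M$ there is $R$ such that every open segment of length $R$ in a leaf of
$\Lambda$ has $\mu$-measure $>M$. The same then holds for segments of $b_n$
when $n$ is large. Subdivide a lift of $b_n$ to ${\mathbb H}^2$ periodically
into segments of length between $R$ and $2R$. Fix $x\in{\mathbb H}^2$ outside
the lift of $\mu$, and let $\bar x$ be its image in $T$. Choose orbit points
$\delta_ix$, $\delta_i\in H$, periodically and within the diameter of $S$ from
the subdivision points.

Segments of bounded length have bounded $\mu$-measure, and a geodesic crosses
each leaf at most once. So there is a constant $c$, depending only on $\mu$
and the metric, such that
$$d(\delta_i\bar x,\delta_{i+1}\bar x)>M-c,\qquad
(\delta_{i-1}\bar x\cdot\delta_{i+1}\bar x)_{\delta_i\bar x}<c$$
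where the second expression is the Gromov product. Take $M=3c+1$. The elements
$\delta_i^{-1}\delta_{i+1}$ and $\delta_i^{-1}\delta_{i+2}$ belong to a finite
set that does not depend on $n$. For large $n$ the same inequalities therefore
hold for the points $p_n(\delta_i)x_n$ in the rescaled Cayley tree, where
$x_n$ approximates $\bar x$. In a tree they imply that the distance from the
$0$-th point to the $i$-th point is at least $i$. But if $p_n(b_n)=1$ this
sequence of points is periodic, a contradiction.
\end{proof}

\begin{prop}\label{avoid}
For every $B$ there is $n_1$ such that the following holds for all $n\geq n_1$
and all $p:H\to\F$ with nonabelian image. No geodesic between two curves
killed by $p$ passes within $B$ of both points of an $MCG(S)$-translate of the
pair $\{\psi^{-n}o,\psi^no\}$.
\end{prop}

\begin{proof}
We may precompose $p$ with a mapping class, so it suffices to consider the
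pair itself. A geodesic that passes within $B$ of both points passes within
some $B'$ of $\psi^io$ for all $|i|\leq n$, where $B'$ does not depend on $n$.
Let $n_0$ and $\Phi$ be given by Lemma \ref{short} for $B'$. If the geodesic
joins curves killed by $p$, then the lemma applied to the maps $p\psi^i$ shows
that $p\in V_{n-n_0}$, where
$$V_m=\{q\mid q\psi^i\mbox{ kills an element of }\Phi
\mbox{ for every }|i|\leq m\}.$$
These sets are closed and decreasing, so they are constant from some $m_0$ on.
By Lemma \ref{dense}, every element of $V_{m_0}$ has abelian image. Take
$n_1=n_0+m_0$.
\end{proof}

\begin{thm}\label{new}
The subspace in Theorem \ref{old} can be chosen so that its elements are also
bounded on $N_f$ for every $f:H\to\F$ with nonabelian image.
\end{thm}

\begin{proof}
We add one requirement to the construction in the proof of \cite[Theorem
9]{bf07}, which we first recall. For a path $w$ in $X$ and $0<W<|w|$ let
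$$c_w(x,y)=d(x,y)-\inf_\beta(|\beta|-W|\beta|_w)$$
where $\beta$ runs over paths from $x$ to $y$ and $|\beta|_w$ counts
non-overlapping translates of $w$ in $\beta$. This function is 2-Lipschitz in
each variable, and it vanishes unless the minimizing paths contain a translate
of $w$. The quasi-homomorphisms are
$$h_w(\phi)=c_w(o,\phi o)-c_{w^{-1}}(o,\phi o).$$

The construction uses a free group generated by high powers of two
pseudo-Anosov classes. The first is the class $\phi_0$ of \cite[Proposition
5]{bf07}, and for the second we take $\psi$. We may assume that they have no
conjugate nontrivial powers, since Salem numbers of degree $2g$ generate
infinitely many fields. The paths $w_i$ are long segments in the quasi-axes of
the elements given by \cite[Proposition 2]{bf02}. These elements are products
of powers of both generators, with exponents as large as we like. The
minimizing paths are quasi-geodesics with constants that do not depend on the
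exponents. So they stay within a fixed distance $B$ of geodesics. It is shown
in \cite{bf07} that the $w_i$ can be chosen so that the $h_{w_i}$ are linearly
independent in $QH(MCG(S))$ and bounded on the given cyclic subgroups and on
curve stabilizers. They are bounded on D-subgroups once each $w_i$ contains a
translate of a long segment of the quasi-axis of $\phi_0$.

We require also that each $w_i$ contain a translate of
$\{\psi^{-n}o,\psi^no\}$, where $n\geq n_1$ and $n_1$ is given by Proposition
\ref{avoid} for $B$. Then $c_{w_i^{\pm1}}(b,b')=0$ for any two curves $b,b'$
killed by $f$. Fix one such curve $b$. If $\phi\in N_f$ then $f$ kills
$\phi(a)$ for some $a\in\A$, and therefore
$$|h_{w_i}(\phi)|\leq 4d(o,b)+4\max_{a\in\A}d(o,a).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{generic}, $\dep(f\phi)$ is bounded on the complement of
$E_f(D)$ if $\theta(\bar\gamma)$ holds in $\F*H$, and on $E_f(D)$ if it does
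not. The quasi-homomorphisms of Theorem \ref{new} are bounded on every
$f$-slim set. Since they include unbounded ones, two $f$-slim sets cannot
cover $MCG(S)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{zeroone}]
Let $h$ be an unbounded quasi-homomorphism from Theorem \ref{new}, which we
may take to be homogeneous. For a random walk as in (1) and any unbounded
quasi-homomorphism, $h(\phi_n)/\sqrt n$ converges in distribution to a
nondegenerate Gaussian \cite{bh}. So the probability that $\phi_n$ lies in a
given $f$-slim set tends to 0. For (2) take $\phi$ with $h(\phi)\neq 0$. It is
pseudo-Anosov because $h$ vanishes on periodic and reducible classes, and an
$f$-slim set contains only finitely many of its powers.
\end{proof}

\begin{remark}\label{needed}
The statement announced in \cite{bf07} has no factor $N_f$. This factor cannot
be omitted, even if cyclic subgroups are allowed among the $Q_i$. Let $g=2$,
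let $f$ be induced by the inclusion of $S$ in a handlebody, and let $a$ be a
nonseparating meridian. Let $G$ be obtained from $H$ by adjoining a square
root of $a$, and let $D$ be as in Corollary \ref{retract}. Then $E_f(D)$
contains the handlebody group. It is not all of $MCG(S)$, since some
nonseparating curve maps to a basis element.

The only surface properly covered by $S$ is the connected sum of three
projective planes. It has a unique curve with orientable complement, so every
D-subgroup fixes a curve. Now let $b,b'$ be meridians that fill $S$. The
stretch factors of the products of twists $T_b^nT_{b'}^{-1}$ generate
infinitely many quadratic fields, so two of these products have no conjugate
nontrivial powers. Applied to these two, the construction of \cite[Section
3]{bf07} gives a quasi-homomorphism that is unbounded on the handlebody group
and bounded on curve stabilizers and on any given finite collection of cyclic
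subgroups. Hence $E_f(D)$ is not covered by finitely many products of the
subgroups in Theorem \ref{old}.
\end{remark}

\section{Appendix}

A {\it limit group} is a finitely generated group in which every finite subset
is mapped injectively by some homomorphism to $\F$. For a group with constants
this homomorphism must be the identity on $\F$.

The following summarizes the construction of Makanin-Razborov diagrams
\cite{km98}, \cite[Sections 3--5]{s1}; see also \cite{notes}. The version with
constants is in \cite[Section 8]{s1}. For the finite index statement see
\cite[Theorem 1.4]{gl}.

\begin{thm}\label{MR}
\begin{enumerate}[(1)]
\item A finitely generated group $G$ has finitely many limit quotients such
that every homomorphism $G\to\F$ factors through one of them. There is no
infinite sequence of proper epimorphisms between limit groups.
\item In a limit group, centralizers of nontrivial elements are finitely
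generated and abelian.
\item Let $L$ be a nonabelian freely indecomposable limit group. There are a
subgroup $Mod(L)\subset Aut(L)$ and finitely many proper limit quotients of
$L$ such that every $h:L\to\F$ equals $h'\alpha$, where $\alpha\in Mod(L)$ and
$h'$ factors through one of these quotients.
\item Such an $L$ is either a closed surface group or the fundamental group of
a finite graph of groups with nontrivial abelian edge groups, whose vertices
are of three kinds: rigid, abelian and surface. A surface vertex group is the
fundamental group of a compact surface with boundary, and its incident edge
groups are conjugate into boundary subgroups. Each $\alpha\in Mod(L)$ acts on
each edge group and each rigid vertex group as a conjugation. It preserves
each of the other vertex groups up to conjugation, and acts on a surface
vertex group by a homeomorphism that fixes the boundary.
\end{enumerate}
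Without constants, $Mod(L)$ has finite index in $Aut(L)$. Statements (1)--(4)
also hold with constants. In that case $L\neq\F$ is assumed to be freely
indecomposable relative to $\F$, the group $Mod(L)$ fixes $\F$ pointwise, and
the second alternative in (4) always holds.
\end{thm}

Part (1) of the next theorem is \cite[Theorem 4]{km13}, a refinement of
quantifier elimination \cite{km06,s6}. Part (2) consists of special cases of
Sela's theorem that a nonabelian torsion-free hyperbolic group is elementarily
embedded in any hyperbolic tower over it \cite{s6,s7}; see also \cite{gls}.

\begin{thm}\label{logic}
\begin{enumerate}[(1)]
\item In $\F$, every formula with coefficients is equivalent to a Boolean
combination of formulas
$$\exists\bar y\,\forall\bar z\
\big(U(\bar x,\bar y)=1\ \wedge\ V(\bar x,\bar y,\bar z)\neq 1\big)$$
where $U$ and $V$ are words with coefficients in $\F$.
\item The inclusions $\F\subset\F*\langle t\rangle$ and
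$\F\subset\F*H\subset\F*H*\langle t\rangle$ are elementary.
\end{enumerate}
\end{thm}

\end{document}
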